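\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A non-perturbative bound on the de Almeida-Thouless field\\ of the $m$-vector spin glass in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nearest-neighbor $m$-vector spin glass with Gaussian couplings of width $J$ is studied in a Gaussian random field of strength $h$. It is proved that in every dimension there is a $c>0$ such that, for all large finite $m$ and all $h\ge Jm^{-c}$, the ground state is unique and so is the Gibbs state at every temperature. Any de Almeida-Thouless line is therefore confined to fields which vanish as a power of $1/m$. The one-loop term of the $1/m$ expansion is also calculated exactly, and contains off-diagonal contributions missing from the earlier formula.
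\end{abstract}
\maketitle

\section{Introduction}

Whether a short-range spin glass has a phase transition in a field is an old and unsettled question. The theory of replica symmetry breaking \cite{Parisi} predicts one, on the de Almeida-Thouless (AT) line \cite{AT}, and the droplet theory \cite{droplet} predicts none. It has also been argued that the line exists only above six dimensions \cite{six}.

Rigorous information comes mostly from long-range models. Replica symmetry holds up to the AT line in the Sherrington-Kirkpatrick (SK) model \cite{Lopatto}, and a proof that it is broken in a field for one-dimensional power-law interactions has recently been given \cite{FPR}. For short-range models, the Gibbs state is known to be unique at high temperature or in a strong field \cite{strong}. Imry-Ma arguments control the spatially averaged magnetization of vector spins in weak fields, but only for $d\le4$ \cite{AW}. Reference \cite{IS} argues that the overlap of the short-range Ising spin glass in a random field is self-averaging, which does not decide whether the state is unique.

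The number $m$ of spin components offers a small parameter. In the SK model the AT field at $T=0$ is given by $h_{AT}^2=J^2/(m-2)$ \cite{SY}. From a one-loop replica calculation, Moore \cite{Moore} proposed that on a lattice of $N$ sites
\begin{equation}
h_{AT}^2\simeq\frac1{mN}\sum_i\chi_{ii}^{-2},\label{moore}
\end{equation}
where $\chi$ is the susceptibility matrix at $m=\infty$. With further assumptions on $\chi_{ii}$ he inferred that $h_{AT}^2\sim T_c^2/m$, where $T_c$ is the zero-field transition temperature at $m=\infty$, and hence that the AT line and $T_c$ vanish in the same dimension. He stressed that non-perturbative effects were not under control. To our knowledge it has not been established, in any dimension $d\ge2$, even that $h_{AT}$ tends to zero as $m\to\infty$.

Here we prove this in all dimensions, with a power-law rate. Let $\Omega_n=\{-n,\dots,n\}^d$, and impose two boundary conditions on $\Omega_{2n}$. For $T>0$, let $\mathcal I_n$ be the total variation distance between the two Gibbs measures restricted to $\Omega_n$. For $T=0$, let it be the largest distance between the unit spins of two corresponding ground states at a site of $\Omega_n$. In both cases take the supremum over the boundary conditions, which may therefore depend on the disorder. The disorder average is written $\E$.

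\begin{theorem}\label{main}
For every $d$ there are $c>0$ and $m_0$ such that, if $m\ge m_0$, $h\ge Jm^{-c}$ and $T\ge0$, then $\E\,\mathcal I_n\le\exp(-n^{1/8})$ for all sufficiently large $n$.
\end{theorem}

The infinite-volume Gibbs state, or ground state, is thus almost surely unique. At $T>0$ the connected correlation between the origin and a site outside $\Omega_{2n}$ is at most a constant times $\mathcal I_n$, so the replicon susceptibility $\chi_R$ is finite. Hence
\begin{equation}
h_{AT}(T)\le Jm^{-c}\qquad\text{for all }T\ge0.\label{bound}
\end{equation}
The thermodynamic limit is taken at fixed $m$, and no expansion is used.

We also correct the one-loop term. With $Q=h^2\chi^2$, and $\circ$ the entrywise product, we show that on any finite graph at $T=0$
\begin{equation}
\chi_R=\frac1{h^2}+\frac{\kappa}{mh^4}+o(1/m),\qquad
\kappa=\frac1N\tr\Big\{\big[(\chi\circ Q)^{-1}(Q\circ Q)\big]^2\Big\}.\label{oneloop}
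\end{equation}
The coefficient in Eq.~(\ref{moore}) is what remains if the off-diagonal entries of both products are discarded.

Large $m$ alone cannot account for Theorem \ref{main}. The $m=\infty$ ferromagnet stays ordered in a weak random field when $d>4$ \cite{LT}, and other short-range large-$m$ models have saddle points with broken replica symmetry \cite{VKL}. The proof has to use the random signs of the bonds. We start from Chatterjee's observation that gauge symmetry makes a long-distance correlation sensitive to many bonds \cite{Chatterjee}. The new ingredient is an upper bound on that sensitivity at $m=\infty$. The two bounds together force the correlations to decay.

Section \ref{formalism} sets up the model, and Sec.~\ref{loop} derives Eq.~(\ref{oneloop}). The rest of the paper is independent of Sec.~\ref{loop}. In Sec.~\ref{gap} we prove that the $m=\infty$ model has a gap in a large box, and in Sec.~\ref{finitem} we transfer the gap to finite $m$. Sections \ref{zeroT} and \ref{posT} treat $T=0$ and $T>0$. A discussion follows in Sec.~\ref{discussion}, and the Appendix contains a finite-size criterion for uniqueness.

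\section{Formalism and the large $m$ saddle point}\label{formalism}

We divide the spins of length $\sqrt m$ used in Ref.~\cite{Moore} by $\sqrt m$, obtaining unit vectors $\sigma_i\in\mathbb R^m$, $i\in\mathbb Z^d$. The Gibbs weight is $e^{-mH/T}$, with
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\,\sigma_i\cdot\sigma_j-h\sum_i g_i\cdot\sigma_i .
\end{equation}
The $J_{ij}$ and the components of the $g_i$ are independent centered Gaussians, of variances $J^2$ and $1/m$. The matrix $(J_{ij})$ is denoted by $\mathsf J$. We choose the unit of energy so that
\begin{equation}
\max(J,h,T)=1 .
\end{equation}
Lattice distances are in the maximum norm. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert-Schmidt norm, and inequalities are between quadratic forms. Constants $C$ depend only on $d$ and may change from line to line.

A boundary condition for a finite set $U$ assigns vectors of length at most one to the set $\partial U$ of its outer neighbors. Zero vectors give the free boundary condition. A \emph{ground state in $U$} minimizes the energy given its values on $\partial U$, and the \emph{excess} $\mathsf e(\sigma)$ is the energy above this minimum. Put
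\begin{equation}
f_i=\sum_jJ_{ij}\sigma_j+hg_i,\quad
\lambda_i=\sigma_i\cdot f_i+T(1-1/m),\quad
M_U(\sigma)=(\lambda_i\delta_{ij}-J_{ij})_{i,j\in U}.
\end{equation}
At $T=0$ a stationary point $\omega$ of $H$ has $f_i=\lambda_i\omega_i$. If $\Delta=\sigma-\omega$ is supported in $U$, the identity $\omega_i\cdot\Delta_i=-|\Delta_i|^2/2$ gives exactly
\begin{equation}
H(\sigma)-H(\omega)=\tfrac12\big(\Delta,M_U(\omega)\Delta\big).\label{excess}
\end{equation}

The $m=\infty$ model on a finite set with free boundary is described by a saddle point \cite{largem}. Among the positive definite matrices $A=\diag(\Lambda_i)-\mathsf J$, minimize
\begin{equation}
\Psi(A)=\tr A+h^2\tr A^{-1}-T\ln\det A .
\end{equation}
This function is strictly convex and diverges at the boundary of its domain and at infinity. Its unique minimizer is characterized by
\begin{equation}
Q_{ii}=1,\qquad Q=h^2\chi^2+T\chi,\qquad\chi=A^{-1}.\label{saddle}
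\end{equation}
In particular $|Q_{ij}|\le1$ and $\chi_{ii}\le1/h$. The symmetric matrix
\begin{equation}
P_{ij}=h^2(\chi_{ij})^2
\end{equation}
has row sums at most one. The diagonal of $AQ=h^2\chi+T$ gives
\begin{equation}
\Lambda_i=\sum_jJ_{ij}Q_{ij}+h^2\chi_{ii}+T.\label{Lambda}
\end{equation}

\section{The complete one-loop contribution}\label{loop}

In this section $T=0$, while $N$, $\mathsf J$ and $h>0$ are fixed and only the field is averaged. Regard $g$ and $\sigma$ as $N\times m$ matrices. Then $Nm\chi_R=\E\operatorname{Tr}\mathcal X^2$, where $\mathcal X=\partial\sigma/\partial(hg)$ is the $Nm\times Nm$ response matrix.

For $m>N$ the matrix $G=gg^{\mathsf T}$ is almost surely invertible. Let $\hat\chi$ be the inverse of the matrix $A$ of the above form which minimizes $\tr A+h^2\tr(A^{-1}G)$. Then $\sigma=h\hat\chi g$ has unit rows, and by Eq.~(\ref{excess}) it is the unique ground state. Write $\hat Q=\sigma\sigma^{\mathsf T}$, $\mathsf Uv=\diag(v)\sigma$ and $\mathsf S=\mathsf U^{\mathsf T}\hat\chi\mathsf U=\hat\chi\circ\hat Q$. Varying $g$ subject to the length constraint $\mathsf U^{\mathsf T}\delta\sigma=0$ gives
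\begin{equation}
\delta\Lambda=h\,\mathsf S^{-1}\mathsf U^{\mathsf T}\hat\chi\,\delta g,\qquad
\mathcal X=\hat\chi-\hat\chi\mathsf U\mathsf S^{-1}\mathsf U^{\mathsf T}\hat\chi .\label{response}
\end{equation}
Therefore
\begin{equation}
Nm\chi_R=\E\Big\{m\tr\hat\chi^2-2\tr\big[\mathsf S^{-1}(\hat\chi^3\circ\hat Q)\big]
+\tr\big[\big(\mathsf S^{-1}(\hat\chi^2\circ\hat Q)\big)^2\big]\Big\}.\label{a1}
\end{equation}
Gaussian integration by parts in the identity $N=h^2\tr(g^{\mathsf T}\hat\chi^2g)$, with $\delta\Lambda$ from Eq.~(\ref{response}), gives
\begin{equation}
\frac{Nm}{h^2}=\E\Big\{m\tr\hat\chi^2-\tr\big[\mathsf S^{-1}\big(\hat\chi^3\circ\hat Q+\hat\chi^2\circ(\hat Q\hat\chi)\big)\big]\Big\}.\label{a2}
\end{equation}
Subtract Eq.~(\ref{a2}) from Eq.~(\ref{a1}) and let $m\to\infty$, so that $G\to I$. Both $\hat\chi^3\circ\hat Q$ and $\hat\chi^2\circ(\hat Q\hat\chi)$ tend to $h^2\chi^3\circ\chi^2$, so these terms cancel. What is left is Eq.~(\ref{oneloop}).

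To justify these steps, note that $\|\hat\chi\|^2\le N\|G^{-1}\|/h^2$. By Schur's product theorem, $\|\mathsf S^{-1}\|\le\|\hat\chi^{-1}\|=O(1+\|G\|)$. Every fixed moment of $\|G\|$ and $\|G^{-1}\|$ stays bounded as $m\to\infty$, which gives uniform integrability. Also, almost every coordinate line avoids the set $\det G=0$, so the integration by parts has no boundary term.

In Ref.~\cite{Moore} the off-diagonal entries of $h^2\chi\circ\chi^2$ were dropped because $h^2$ is small. However, $h^2(\chi^2)_{ij}=Q_{ij}$ is a spin correlation, and it need not be small. Two spins joined by a bond $J$ illustrate this. If $x_\pm$ are the eigenvalues of $\chi$, the matrix in square brackets in Eq.~(\ref{oneloop}) has eigenvalues
\[
h^2\frac{x_+^4+x_-^4}{x_+^3+x_-^3},\qquad 2h^2\frac{x_+x_-}{x_++x_-}.
\]
As $h\to0$ we have $x_+\sim\sqrt2/h$ and $x_-\to1/(2J)$. Thus $\kappa\sim h^2$, whereas $\chi_{ii}^{-2}\sim2h^2$.

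\section{The gap of the large $m$ model}\label{gap}

\begin{theorem}\label{thmgap}
For every $d$ and $\eta>0$ there are $\varepsilon>0$ and $L_0$ with the following property. If $L\ge L_0$, $h\ge JL^{-\varepsilon}$ and $T\ge0$, then the saddle-point matrix of a cube of side $7L$ satisfies $A\ge L^{-\eta}$ with probability at least $1-L^{-2}$.
\end{theorem}

Set $K=L^{2\varepsilon}$ and $N=(7L)^d$. If $h<1/K$, then $J<K^{-1/2}$ and so $T=1$. In that case $\Lambda_i\ge1/\chi_{ii}\ge1$, while $\|\mathsf J\|\le1/2$ except with probability $CNe^{-K/C}$, and we are done.

Suppose then that $h\ge1/K$. We condition on all $|J_{ij}|\le K$, an event whose complement has probability at most $CNe^{-K^2/2}$. The bonds remain independent, with an even density which is non-increasing in $|J_{ij}|$. By Eq.~(\ref{Lambda}), $\|A\|\le CK$. The exponents in the factors $K^C$ below do not depend on $\varepsilon$.

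\subsection{Rescaling the bonds at one site}

A change $X$ in $A$ changes $Q$, to first order, by $-\mathcal KX$, where
\[
\mathcal KX=h^2(\chi X\chi^2+\chi^2X\chi)+T\chi X\chi .
\]
On real or complex symmetric matrices this operator defines the norm
\begin{equation}
\|X\|_*^2=\tr(\bar X\mathcal KX)=2h^2\|\chi X\chi^{1/2}\|_2^2+T\|\chi^{1/2}X\chi^{1/2}\|_2^2 .
\end{equation}
Since $\chi\ge1/(CK)$,
\begin{equation}
\|X\|_2+\|\chi^{1/2}X\chi^{1/2}\|_2\le K^C\|X\|_*.\label{norms}
\end{equation}
Hence the compression $\mathcal K_0$ of $\mathcal K$ to diagonal matrices, an $N\times N$ matrix, has $\|\mathcal K_0^{-1}\|\le K^C$.

Let $\mathcal D_i=\sum_jJ_{ij}\,\partial/\partial J_{ij}$, and let $E_i$ be the projector on site $i$. As $\mathcal D_i\mathsf J=E_i\mathsf J+\mathsf JE_i$, there are numbers $u_{ki}$ such that
\[
\mathcal D_iA=E_iA+AE_i+\sum_ku_{ki}E_k .
\]
Direct multiplication gives $\mathcal K(E_iA+AE_i)=E_iQ+QE_i+2h^2\chi E_i\chi$. The conditions $\mathcal D_iQ_{kk}=0$ therefore read $\mathcal K_0u=-2(I+P)$, and so $\|u\|\le K^C$. For $i\ne x,y$ we have $\mathcal D_i\chi_{xy}=-\sum_ku_{ki}\chi_{xk}\chi_{ky}$. It follows that
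\begin{equation}
\sum_{i\ne x,y}(\mathcal D_i\chi_{xy})^2\le\|u\|^2\sum_k(\chi_{xk}\chi_{ky})^2\le K^C(P^2)_{xy}.\label{radial}
\end{equation}

\subsection{Removing the bonds at one site}

Let $F_i(s)$ be the value of $\chi_{xy}$ when the bonds at $i$ are multiplied by $s\in[0,1]$ and Eq.~(\ref{saddle}) is solved again. Then $sF_i'(s)$ is $\mathcal D_i\chi_{xy}$ evaluated at the rescaled bonds. The density of the rescaled bonds is at most $s^{-2d}$ times the original one, so
\begin{equation}
\E\int_0^1s^{2d+2}F_i'(s)^2\,ds\le\E(\mathcal D_i\chi_{xy})^2.\label{weighted}
\end{equation}
The weight vanishes at $s=0$. We remove it by means of analyticity, and claim that
\begin{equation}
|F_i^{(n)}(s)|\le2K\,n!\,\rho^{-n},\qquad\rho=K^{-C},\quad0\le s\le1,\quad n\ge0.\label{analytic}
\end{equation}

Let $A$ be the saddle point at $s$. We seek the one at $s+z$ in the form $A+X$, where $X-zX_0$ is diagonal and $X_0=-(E_i\mathsf J+\mathsf JE_i)$. The matrix $X_0$ has at most $4d$ nonzero entries, and the columns of $\chi$ and $\chi^{1/2}$ have norms at most $K$. Hence $\|X_0\|_*\le K^C$, whatever the size of $\|\chi\|$. Expand
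\[
\Psi(A+X)=\Psi(A)+\tr[(I-Q)X]+\tfrac12\tr(X\mathcal KX)+\mathcal R(X).
\]
The linear term does not involve the diagonal of $X$. The term of order $n\ge3$ is
\[
(-1)^n\big\{h^2\tr[\chi(X\chi)^n]+(T/n)\tr[(\chi X)^n]\big\},
\]
and its modulus is at most $\|X\|_*^2\|\chi^{1/2}X\chi^{1/2}\|^{n-2}$. By Eq.~(\ref{norms}), $\mathcal R$ is holomorphic in a complex ball of radius $K^{-C}$ for $\|\cdot\|_*$, where it obeys $|\mathcal R(X)|\le K^C\|X\|_*^3$.

The saddle-point equation is
\[
X=z(1-\Pi)X_0-\Pi\nabla\mathcal R(X).
\]
Here $\Pi$ is the orthogonal projector on diagonal matrices and $\nabla$ is the gradient, both taken for the bilinear form $\tr(X\mathcal KX')$. By Cauchy's estimates, $\nabla\mathcal R$ has Lipschitz constant at most $1/2$ in a smaller ball of radius $K^{-C}$. The contraction principle gives a solution which is holomorphic for $|z|\le\rho$ and satisfies $\|\chi^{1/2}X\chi^{1/2}\|\le1/2$. For real $z$ it is real and $A+X>0$, so it is the saddle point. Finally $|(A+X)^{-1}_{xy}|\le2(\chi_{xx}\chi_{yy})^{1/2}\le2K$, which proves Eq.~(\ref{analytic}).

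Take $n=\lceil K\rceil$. On $[0,\rho/2]$ the function $F_i'$ is within $K^C2^{-K}$ of its Taylor polynomial $q$ of degree $n-1$. Expansion in Legendre polynomials shows that the maximum of $q^2$ on this interval is at most $n^2$ times its mean. So $[0,\rho/(4n^2)]$ carries at most half of $\int_0^{\rho/2}q^2$. On the remainder of $[0,1]$ the weight in Eq.~(\ref{weighted}) is at least $K^{-C}$. Thus
\begin{equation}
\E[F_i(1)-F_i(0)]^2\le\E\int_0^1F_i'^2\,ds\le K^C\,\E(\mathcal D_i\chi_{xy})^2+K^C4^{-K}.\label{remove}
\end{equation}

\subsection{Gauge symmetry}

For $x\neq y$ there are $|x-y|-1$ parallel lattice planes strictly between $x$ and $y$. Consider the bonds which join one such plane to the next plane on the side of $y$. Reversing all their signs is a gauge transformation, which leaves $\Lambda$ unchanged and reverses $\chi_{xy}$. So $\chi_{xy}$ has mean zero given all the other bonds.

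The Efron-Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of its mean conditional variances in the single variables. Since $F_i(0)$ does not depend on the bonds at $i$, it gives
\[
\E(\chi_{xy})^2\le\sum_{i\in\text{plane}}\E[F_i(1)-F_i(0)]^2 .
\]
Summing over the planes and using Eqs.~(\ref{radial}) and (\ref{remove}), we obtain for large $L$ the central inequality
\begin{equation}
(|x-y|-1)\,\E P_{xy}\le K^C\,\E(P^2)_{xy}+2^{-K}.\label{central}
\end{equation}

Let $\mathcal M_p=N^{-1}\sum_{x,y}|x-y|^p\,\E P_{xy}$, so that $\mathcal M_0\le1$. Use $|x-y|^p\le2^p(|x-k|^p+|k-y|^p)$ and the bound on the row sums of $P$. For fixed $p$ and large $L$, Eq.~(\ref{central}) then gives
\[
\mathcal M_{p+1}\le(1+2^{p+1}K^C)\mathcal M_p+1 .
\]
Hence $\mathcal M_p\le C_pK^{ap}$, where $a$ depends only on $d$. With $r=K^{a+1}$ it follows that $\E\sum_{|x-y|>r}P_{xy}\le NC_pK^{-p}$, which is below $L^{-3}$ for a suitable $p$.

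Except with probability $L^{-3}$, the part of $h\chi$ with $|x-y|>r$ therefore has norm at most one. The other part has absolute row sums at most $(2r+1)^{d/2}$, by the Cauchy-Schwarz inequality. So $\|\chi\|\le K^C$, and Theorem \ref{thmgap} follows on taking $\varepsilon$ small.\done

\section{From infinite to finite $m$}\label{finitem}

From now on
\[
L=\lfloor m^b\rfloor,\qquad\gamma=L^{-1/10},\qquad c=b\varepsilon/2,
\]
where $\varepsilon$ is given by Theorem \ref{thmgap} for $\eta=1/10$. The exponent $b=b(d)>0$ is so small that each of the finitely many factors $L^C$ below is at most $m^{1/100}$. We take $m$ large and $h\ge Jm^{-c}$. The symbol $o(1)$ refers to $m\to\infty$, uniformly in $h$ and $T$.

A \emph{cell} $\cell$ of side $r$ is a cube of the regular tiling with that side. The concentric cube of side $3r$ is $\cell^+$, and that of side $7r$ is the \emph{block} $B$ of the cell. Two blocks are \emph{separated} if their distance is at least two. No bond then touches both.

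A cell of side $L$ is \emph{good} if the saddle point of its block has $A\ge\gamma$, and if
\[
\sum_k|J_{ik}|\le1/\gamma,\qquad|g_i\cdot g_j-\delta_{ij}|\le m^{-1/3}\qquad(i,j\in B).
\]
By Theorem \ref{thmgap} and Gaussian tail bounds, this fails with probability at most $2L^{-2}$.

We shall compare two configurations in $U\subset B$ by running Langevin dynamics with the same noise, as is done in stochastic quantization \cite{SQ}:
\begin{equation}
d\sigma_i=(f_i-\lambda_i\sigma_i)\,dt+\sqrt{2T/m}\,(I-\sigma_i\sigma_i^{\mathsf T})\,d\mathsf W_i .\label{langevin}
\end{equation}
This It\^o equation preserves the Gibbs measure. At $T=0$, ground states are constant solutions. We use weights $\phi_i>0$ whose logarithms differ by at most $\gamma^2$ across each bond, in the manner of Combes and Thomas \cite{CT}. Put $\Delta=\sigma-\sigma'$, $y_i=\phi_i\Delta_i$ and $\mathcal E=\sum_{i\in U}|y_i|^2$. In the block of a good cell the drift of $\mathcal E$ is at most
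\begin{equation}
-\big(y,[M_U(\sigma)+M_U(\sigma')]y\big)+\frac{\gamma}{10}\mathcal E
+2\sum_{i\in U,\,j\notin U}\phi_i^2|J_{ij}||\Delta_i||\Delta_j| .\label{drift}
\end{equation}
To see this, use the identity
\begin{equation}
2\Delta_i\cdot(\lambda_i\sigma_i-\lambda_i'\sigma_i')=(\lambda_i+\lambda_i')|\Delta_i|^2+(\lambda_i-\lambda_i')(|\sigma_i|^2-|\sigma_i'|^2),\label{polar}
\end{equation}
whose last term vanishes. The weights replace $J_{ij}$ by $J_{ij}\cosh\ln(\phi_i/\phi_j)$, at a cost of at most $2\gamma^3\mathcal E$. The It\^o term is at most $4\mathcal E/m$.

\begin{lemma}\label{local}
Let $\cell$ be good.

(a) For any $U\subset B$ and any boundary condition on $\partial U$, $M_U\ge-\gamma/10$ except with Gibbs probability $\exp(-m^{1/4})$.

(b) For any boundary condition on $\partial B$, $M_{\cell^+}\ge\gamma/2$ except with Gibbs probability $m^{-1/8}$.

At $T=0$ both inequalities hold for every ground state.
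\end{lemma}

\noindent\emph{Proof.} (a) The external fields on $U$, including those of the boundary spins, span at most $|U|$ dimensions. Let $e$ be a unit vector orthogonal to them. Write $\sigma_i=x_ie+(1-x_i^2)^{1/2}\hat\sigma_i$ with $\hat\sigma_i\perp e$. Given $\hat\sigma$, the density of $x$ is proportional to $e^{-m\Phi(x)/T}$, where, for Euclidean norm $|x|\le1/2$,
\[
\Phi(x)=H-\frac{T(m-3)}{2m}\sum_i\ln(1-x_i^2)=\Phi(0)+\tfrac12(x,\tilde Mx)+O(|x|^4/\gamma)
\]
and $\tilde M=M_U(\hat\sigma)-2T/m$. At $T=0$ we can take $e$ orthogonal also to the spins of the ground state, and minimality gives $M_U\ge0$. This use of a spare direction is familiar from low-rank semidefinite programming \cite{BM}.

For $T>0$, the measure is invariant under rotations which fix the external fields. So $x$ lies in the cube $\max_i|x_i|\le m^{-1/3}$ except with probability $p\le2|U|\exp(-m^{1/3}/4)$. Suppose that $\tilde M$ has a unit eigenvector $v$ with eigenvalue below $-\gamma/20$. For $x$ in the cube,
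\[
\Phi(x+\gamma^2v)-\Phi(x)\le-\gamma^5/40+C\gamma^7+L^Cm^{-1/3}<0 .
\]
The translated cube is disjoint from the original one, which therefore has conditional probability at most $1/2$. So such $\hat\sigma$ have probability at most $2p$. On the cube $\|M_U(\sigma)-\tilde M\|\le L^Cm^{-1/3}$, and (a) follows.

(b) Run Eq.~(\ref{langevin}) in $B$ from equilibrium. Compare it with the Gaussian process
\[
d\psi=(hg-A\psi)\,dt+\sqrt{2T/m}\,d\mathsf W ,
\]
also started from equilibrium, with $\psi=0$ outside $B$. This process has mean $h\chi g$, and covariance $T\chi/m$ in each component. As the cell is good, $\psi_i\cdot\psi_j-Q_{ij}$ and $\psi_i\cdot g_i-h\chi_{ii}$ have root mean square at most $L^Cm^{-1/3}$.

The bound (\ref{drift}) holds for $\Delta=\sigma-\psi$, with $A$ in place of $M_U(\sigma')$, once we add the last term of Eq.~(\ref{polar}) and an It\^o term $2T/m$ at each site. Take $\phi_i=e^{-\gamma^2|i-j|}$, where $j$ is within distance one of $\cell^+$. The added terms, the boundary term and the exceptional event of (a) together contribute at most $L^Cm^{-1/3}$ on average. Denoting the average over the dynamics by brackets, we have
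\[
\frac{d}{dt}\langle\mathcal E\rangle\le-\frac\gamma2\langle\mathcal E\rangle+L^Cm^{-1/3}.
\]
At large times, $\langle|\sigma_j-\psi_j|^2\rangle\le L^Cm^{-1/3}$ for all such $j$. By Eq.~(\ref{Lambda}), $\langle|\lambda_i-\Lambda_i|\rangle\le L^Cm^{-1/6}$ on $\cell^+$. Markov's inequality and $A\ge\gamma$ give (b). At $T=0$ the same calculation is deterministic.\done

\section{The AT field at zero temperature}\label{zeroT}

At fixed $m$ a positive fraction of the cells is not good. Such cells may contain nearly degenerate minima, which amplify small perturbations. We control them by a resonance estimate and an induction on scales, following the pattern of localization theory \cite{MSA}.

Let $\sigma^*$ be the ground state of a finite cube $\Omega$ with free boundary. It is almost surely unique, since the minimum energy is concave in $g$ and hence differentiable almost everywhere. For a ground state $\omega$ in $W$ define
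\[
\theta_W(\omega)=\inf_\sigma\frac{2[H(\sigma)-H(\omega)]}{\sum_i|\sigma_i-\omega_i|^2},\qquad
\Sigma_W=1+\sum_{i\in W}\sum_j|J_{ij}|,
\]
where $\sigma\ne\omega$ differs from $\omega$ only in $W$. The quantity $\theta_W(\omega)$ can only decrease as $W$ grows. We write $\theta_W$ for $\theta_W(\sigma^*)$.

Let $\omega'$ have excess $\mathsf e$ in $W$ for its own boundary values, and let $\Delta=\omega'-\omega$. Exchanging the two configurations in $W$ changes the sum of their energies by $\sum_{i\in W,j\notin W}J_{ij}\Delta_i\cdot\Delta_j$. Hence
\begin{equation}
\tfrac12\theta_W(\omega)\max_W|\Delta|^2\le\mathsf e+\Sigma_W\max_W|\Delta|\,\max_{\partial W}|\Delta|.\label{swap}
\end{equation}

\begin{lemma}\label{wegner}
For fixed bonds, disjoint sets $W_a\subset\Omega$ and numbers $\epsilon_a>0$,
\[
\Pr(\theta_{W_a}<\epsilon_a\text{ for all }a)\le\prod_a(Cm|W_a|\epsilon_a/h)^{1/2}.
\]
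\end{lemma}

\noindent\emph{Proof.} Replace $g_i$ by $g_i+t_a\sigma_i^*(g)$ on each $W_a$, with $t_a\ge0$. This adds $\frac12ht_a\sum_{W_a}|\sigma_i-\sigma_i^*|^2$ to the excess. It therefore leaves $\sigma^*$ unchanged and raises $\theta_{W_a}$ by exactly $ht_a$. Minimality gives $(g-g',\sigma^*(g)-\sigma^*(g'))\ge0$. So the shift on one set $W_a$, with the other fields fixed, does not decrease distances. By Fubini's theorem and composition, the full shift does not decrease Lebesgue measure.

Call the event in the lemma $\mathcal A$. Let each $t_a$ run over the multiples of $\epsilon_a/h$ in $[0,1/(m|W_a|)]$. There are at least $h/(m|W_a|\epsilon_a)$ of these, and the resulting images of $\mathcal A$ are disjoint. Each shift multiplies the Gaussian density by at least $\zeta=\prod_ae^{-1-\bar g_a}$, where $\bar g_a$ is the mean of $|g_i|$ over $W_a$. Hence $\E(1_{\mathcal A}\zeta)\le\prod_a(m|W_a|\epsilon_a/h)$. Now use $\Pr(\mathcal A)^2\le\E(1_{\mathcal A}\zeta)\,\E\zeta^{-1}$ and $\E e^{\bar g_a}\le C$.\done

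Let $r_k=100^kL$ and $\delta_k=\exp(-2^k\sqrt L)$. A $k$-cell is a cell of side $r_k$ whose block lies in $\Omega$. A $0$-cell is \emph{bad} if it is not good for $T=0$. A $(k+1)$-cell with block $B$ is bad if either
\begin{itemize}
\item $B$ contains two separated blocks of bad $k$-cells, or
\item $B$ is \emph{resonant}, meaning that $\theta_B<4\Sigma_B\delta_k$.
\end{itemize}
Unfolding this definition, a bad cell yields a family of pairwise separated blocks, each of them resonant or the block of a bad $0$-cell. For a given family, separate the two kinds of event by the Cauchy-Schwarz inequality. Then apply Lemma \ref{wegner} and the independence of the disorder in separated blocks. The probability of the family is at most a product with a factor $\sqrt2/L$ for each bad $0$-cell and a factor $(Cmr_{j+1}^{2d}\delta_j/h)^{1/4}$ for each resonant block of level $j+1$. Summing over families, a $k$-cell is bad with probability at most $z_k$, where
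\[
z_0=\sqrt2/L,\qquad z_{k+1}=700^{2d}z_k^2+(Cmr_{k+1}^{2d}\delta_k/h)^{1/4}.
\]
Here $\max(J,h)=1$, so $h\ge m^{-c}$. Induction gives
\begin{equation}
z_k\le L^{-1/2}e^{-2^k}.\label{zk}
\end{equation}

\begin{lemma}\label{decay}
Let $\cell$ be a $k$-cell which is not bad, and let $U$ be a subset of its block $B$. Let $\omega,\omega'$ be ground states in $U$ which agree on $B\setminus U$. Assume that $\theta_W(\omega)\ge\theta_W/2$ for all $W\subset U$, and that $M_{U\cap\cell_0^+}(\omega)\ge\gamma/4$ for every good $0$-cell $\cell_0$ with block in $B$. Then
\[
\max_\cell|\omega-\omega'|\le\delta_k\max_B|\omega-\omega'| .
\]
\end{lemma}

By Lemma \ref{local}(b), the two assumptions on $\omega$ hold for $\omega=\sigma^*$.

\medskip
\noindent\emph{Proof.} For $k=0$, apply Eq.~(\ref{drift}) on $U\cap\cell^+$, with $\phi_i=e^{-\gamma^2|i-j|}$ and $j\in\cell$. The drift is zero. With Lemma \ref{local}(a) this gives
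\[
\frac\gamma{20}|\Delta_j|^2\le L^Ce^{-2\gamma^2L}\max_B|\Delta|^2,
\]
which suffices because $\gamma^2L=L^{4/5}$.

For a $(k+1)$-cell, let $W$ be its neighborhood of radius $100r_k$ or $200r_k$. For at least one of these choices, no block of a bad $k$-cell lies within distance $10r_k$ of $\partial W$. Three applications of the inductive hypothesis give $\max_{\partial W}|\Delta|\le\delta_k^3\max_B|\Delta|$. As $B$ is not resonant, Eq.~(\ref{swap}) on $W\cap U$ gives $\max_W|\Delta|\le\delta_k^{-1}\max_{\partial W}|\Delta|$. Finally $\delta_k^2=\delta_{k+1}$.\done

Take $\Omega=\Omega_{2n}$ and the largest $k$ with $4r_k\le n$. At most $C$ $k$-cells cover $\Omega_n$. If none is bad, every ground state in $\Omega$, with any boundary condition, is within $2\delta_k$ of $\sigma^*$ on $\Omega_n$. So $\E\,\mathcal I_n\le4\delta_k+Cz_k$. Since $\ln2/\ln100>1/8$, Theorem \ref{main} is proved at $T=0$.

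\section{The AT field at positive temperature}\label{posT}

For a cell $\cell$ of side $\ell$, let $V$ be its neighborhood of radius $\lfloor\ell/3\rfloor$, and let $w=\lfloor\ell/2^{d+2}\rfloor$. We call the cell \emph{$\alpha$-mixing} if there is a set $\mathcal T$ of boundary conditions for $V$ with two properties.
\begin{enumerate}
\item[(M1)] For every boundary condition on the block $B$, the spins on $\partial V$ belong to $\mathcal T$ with Gibbs probability at least $1-\alpha$.
\item[(M2)] Let $\tau\in\mathcal T$, let $\tau'$ be arbitrary, and let $D\subset\partial V$ be the set where they differ. The two Gibbs measures on $V$ can be coupled so that, with probability at least $1-\alpha$, the spins agree at all sites farther than $w$ from $D$.
\end{enumerate}
The Appendix shows that Theorem \ref{main} follows if, for some $\ell\ge L$, a cell is $\alpha$-mixing with probability at least $1-\alpha$, where $\alpha>0$ is a small constant depending only on $d$. We now verify this with $\alpha=o(1)$.

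For (M2) it is enough to find a coupling in which, with probability $1-o(1)$,
\begin{equation}
\frac{m\Sigma_V}{T}\max\{|\sigma_i-\sigma_i'|:\ i\in V,\ \dist(i,D)\ge w\}=o(1).\label{close}
\end{equation}
Indeed, on this event the two conditional laws of the spins farther than $w$ from $D$ have density ratio $1+o(1)$. Resampling these spins with a maximal coupling makes them equal with probability $1-o(1)$.

\subsection{Temperatures $T\ge\exp(-L^{1/4})$}

Take $\ell=L$ and a good cell. Let $\mathcal T$ consist of the boundary conditions for which $M_V\ge\gamma/2$ fails with probability at most $m^{-1/16}$. Lemma \ref{local}(b) and Markov's inequality give (M1).

For (M2), run Eq.~(\ref{langevin}) in $V$ for $\tau$ and $\tau'$, each from equilibrium, and take
\[
\phi_i=\exp\big(\gamma^2\min\{\dist(i,D),w\}\big).
\]
The boundary term in Eq.~(\ref{drift}) is at most $L^C$. While $M_V(\sigma)\ge\gamma/2$ and $M_V(\sigma')\ge-\gamma/10$, the drift is at most $-\gamma\mathcal E/4+L^C$. At other times it exceeds this by at most $L\mathcal E$. Let $I_t$ be $L$ times the total duration of those other times up to $t$. Then $\langle I_L\rangle\le2L^2m^{-1/16}=o(1)$, and
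\[
\langle e^{-I_L}\mathcal E(L)\rangle\le4|V|e^{2\gamma^2L-\gamma L/4}+L^C\le L^C .
\]
At time $L$, with probability $1-o(1)$, the maximum in Eq.~(\ref{close}) is therefore at most $L^Ce^{-\gamma^2w}$. Since $\gamma^2w\ge L^{4/5}/C$, Eq.~(\ref{close}) follows.

\subsection{Temperatures $0<T<\exp(-L^{1/4})$}

Here we use the zero-temperature notions of Sec.~\ref{zeroT}, including the $T=0$ form of $M_U$. Let $k\ge0$ be the least integer with $\delta_k\le T^2$. Put $w=100r_k$, $\ell=2^{d+2}w$ and $Y=T^{-1/100}$. The numbers $m$, $\ell$ and $1/h$ are bounded by fixed powers of $\ln(1/T)$.

Let $\Omega$ be the block $B$ of a cell of side $\ell$. By Eq.~(\ref{zk}), Lemma \ref{wegner} and Markov's inequality, with probability $1-o(1)$ no $k$-cell is bad and
\[
\theta_B\ge1/Y,\qquad\Sigma_B+\sum_{i\in B}|g_i|\le Y .
\]
Assume these properties. Consider any $U\subset B$ with any boundary condition. The configurations within $T/4$ of a minimizer at every site have excess at most $TY/2$, and their normalized volume is at least $(T/12)^{m|B|}$. So
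\begin{equation}
\mathsf e(\sigma)\le TY\label{lowE}
\end{equation}
except with Gibbs probability $\exp\{-m[Y/2-|B|\ln(12/T)]\}=o(1)$.

\begin{lemma}\label{near}
Let $U\subset\cell^+$, $D\subset\partial U$ and $\epsilon\ge T$. Suppose that the boundary condition is within $\epsilon$ of $\sigma^*$ on $\partial U\setminus D$, and that Eq.~(\ref{lowE}) holds. Then $|\sigma_i-\sigma_i^*|\le4Y\sqrt\epsilon$ at all $i\in U$ with $\dist(i,D)>w/2$.
\end{lemma}

\noindent\emph{Proof.} Set the spins outside $U\cup D$ equal to $\sigma^*$. The excess is then at most $3Y\epsilon$. Next minimize over the spins of $U$ within distance $w/2$ of $D$. This does not raise the excess or alter the spins in the statement.

Let $W=\{i\in U:\dist(i,D)>w/4\}$. At sites of $\partial W$ outside $U$ the new configuration equals $\sigma^*$. A site of $\partial W$ inside $U$ is at distance $25r_k$ from $D$. The block of its $k$-cell avoids $D$ and meets $U$ only where we have minimized. So Lemma \ref{decay} bounds the difference from $\sigma^*$ at that site by $2T^2$. Equation (\ref{swap}) now gives $\max_W|\Delta|^2\le2Y(3Y\epsilon+4YT^2)\le16Y^2\epsilon$.\done

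Let $\mathcal T$ be the set of boundary conditions within $T^{2/5}$ of $\sigma^*$ on $\partial V$. Lemma \ref{near} with $U=\cell^+$, $D=\partial U$ and $\epsilon=T$ gives (M1).

For (M2), put $V_1=\{i\in V:\dist(i,D)>w/2+1\}$, and first sample both systems on $V\setminus V_1$. By Lemma \ref{near} with $U=V$ and $\epsilon=T^{2/5}$, both are within $T^{1/6}$ of $\sigma^*$ on $\partial V_1$, with probability $1-o(1)$. Let $\omega,\omega'$ be ground states in $V_1$ for these boundary values, and let $\mathsf e,\mathsf e'$ be the corresponding excesses. By Eq.~(\ref{swap}), $\omega$ and $\omega'$ are within $T^{1/8}$ of $\sigma^*$.

Let $O_i$ be the planar rotation taking $\omega_i$ to $\omega_i'$, so that $\|O_i-I\|=|\omega_i-\omega_i'|$. The sitewise map $O$ preserves volume, and $O\sigma-\omega'=O(\sigma-\omega)$. The multipliers $\lambda_i$ of $\omega$, $\omega'$ and $\sigma^*$ differ by at most $CYT^{1/8}$. Equation (\ref{excess}) therefore gives
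\begin{equation}
|\mathsf e'(O\sigma)-\mathsf e(\sigma)|\le CYT^{1/8}\sum_i|\sigma_i-\omega_i|^2 .\label{rotate}
\end{equation}
The same comparison for the pair $\sigma^*,\omega$ shows that $\theta_W(\omega)\ge\theta_W-CYT^{1/8}\ge\theta_W/2$ for $W\subset V_1$. Since also $CYT^{1/8}\le\gamma/4$, $\omega$ satisfies both assumptions of Lemma \ref{decay}. Hence $\|O_i-I\|\le2T^2$ whenever $\dist(i,D)\ge w$.

Moreover, since $\theta_{V_1}(\omega)\ge1/(2Y)$, the right side of Eq.~(\ref{rotate}) is at most $T^{1/10}\mathsf e(\sigma)$. By Eq.~(\ref{lowE}), the measures with weights $e^{-m\mathsf e(\sigma)/T}$ and $e^{-m\mathsf e'(O\sigma)/T}$ both give probability $1-o(1)$ to the set $\mathsf e\le2TY$. On that set the exponents differ by at most $2mYT^{1/10}=o(1)$. We can thus couple the systems so that $\sigma'=O\sigma$ on $V_1$ with probability $1-o(1)$. The left side of Eq.~(\ref{close}) is then at most $2mYT=o(1)$. Together with the Appendix, this completes the proof of Theorem \ref{main}.

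\section{Discussion}\label{discussion}

Reference \cite{Moore} left open how far non-perturbative effects could move the AT line. Equation (\ref{bound}) limits them: on a hypercubic lattice of any dimension, they cannot produce a transition above a field which vanishes as a power of $1/m$. The bound does not require $T_c$ or the $\chi_{ii}$ to be known. It also excludes phase coexistence at a discontinuous transition, which a calculation of $\chi_R$ would not detect.

The exponent $c$ obtained here is small, and we have not reached the value $1/2$ of the SK model. Nor does the theorem decide whether an AT line exists below $Jm^{-c}$ at fixed $m$, so the role of six dimensions remains open. Reading $\kappa/m$ in Eq.~(\ref{oneloop}) as $h_{AT}^2$ is still a heuristic step. Any such use of the expansion should, however, start from $\kappa$, which involves the spatial correlations of the large-$m$ model as well as its local susceptibilities.

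The proof of Theorem \ref{thmgap} uses the symmetry of the bond distribution, and also the possibility of shrinking bonds continuously to zero. It would be interesting to know whether Eq.~(\ref{central}) has an analogue for $\pm J$ bonds.

\appendix*
\section{Why mixing on one scale is enough}

We construct a coupling which removes disagreements scale by scale. The method draws on disagreement percolation \cite{vdBM} and on the hierarchical treatment of sparse faults \cite{Gacs}.

Let $s_k=100^k2^{d+1}\ell$. A cell $\cell$ of side $s_0$ is \emph{unsafe} if $\cell^+$ contains a cell of side $\ell$ which is not $\alpha$-mixing. A cell of side $s_{k+1}$ is unsafe if its block contains two separated blocks of unsafe cells of side $s_k$. These events are independent for separated blocks. Their probabilities therefore obey $p_0\le C\alpha$ and $p_{k+1}\le700^{2d}p_k^2$.

Fix the disorder and two boundary conditions on $\Omega=\Omega_{2n}$. We define Markov kernels $\mathcal P_k$ on pairs of configurations. Each acts on either member as a fixed sequence of heat-bath updates, and so preserves its Gibbs measure. They will have two properties.
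\begin{enumerate}
\item[(R1)] If the pair agrees within distance $s_k$ of a site, it agrees at that site afterwards.
\item[(R2)] For any initial pair, a safe cell of side $s_k$ whose block lies in $\Omega$ contains a disagreement afterwards with probability at most $\alpha_k$. Here $\alpha_0=C\alpha$ and $\alpha_{k+1}=C\alpha_k^2$.
\end{enumerate}

\emph{The kernel $\mathcal P_0$.} Draw an independent auxiliary configuration from the free Gibbs measure on $\Omega$. Give the cells of side $\ell$ the colors $t=1,\dots,2^d$ according to the parities of their coordinates. Cubes $V$ of the same color do not touch. Update those which lie in $\Omega$, color by color. In each update, resample the auxiliary configuration first. Then resample each member of the pair conditionally on it, using the coupling (M2) when it applies and the independent coupling otherwise. If the two members agree on $\partial V$, use the same draw for both. Each color spreads disagreements by at most $2\ell$, which gives (R1).

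The auxiliary configuration stays in equilibrium, so (M1) applies to it at every update. Let $\cell$ be safe. Except with probability $C\alpha$, the coupling (M2) then applies and succeeds, for both members, in all updates of cells in $\cell^+$. Put $\rho_t=\lfloor\ell/3\rfloor-tw\ge0$. We claim that on this event, after color $t$, all three configurations agree at every site which is within $2\ell(2^d-t)$ of $\cell$ and within $\rho_t$ of a cell of color at most $t$.

If such a site lies in no cube $V$ of color $t$, the claim follows from the previous step. Otherwise, consider a site of $\partial V$ within distance $w$ of it. That site is within $\rho_{t-1}$ of a cell of color at most $t$. The color cannot be $t$, because $\partial V$ lies outside all cubes of that color. So there was agreement there at the previous step, and (M2) gives the claim. Taking $t=2^d$ proves (R2).

\emph{The kernel $\mathcal P_{k+1}$.} Let $Z$ be the union of $\cell^+$ over the unsafe cells $\cell$ of side $s_k$. Apply $\mathcal P_k$ twice. Then resample every connected component of $Z$ which lies in $\Omega$ and has diameter at most $20s_k$, using the same draw when the boundary values agree. Property (R1) is clear.

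Consider a safe cell of side $s_{k+1}$. No two unsafe blocks of the previous level inside its block are separated. So any component of $Z$ which meets the cell has diameter at most $10s_k$, and is resampled. A final disagreement in the cell therefore requires a disagreement, after the two applications of $\mathcal P_k$, at a site outside $Z$ and within $11s_k$ of the cell. Such sites lie in at most $C$ cells of side $s_k$, each of which is safe together with its neighbors. By (R1) and (R2), each contains a disagreement after two applications with probability at most $3^d\alpha_k^2$. This proves (R2).

If $\alpha$ is small enough, then $p_k,\alpha_k\le e^{-2^k}$. Apply $\mathcal P_k$ to independent samples of the two Gibbs measures, with $k$ the largest integer such that $4s_k\le n$. At most $C$ cells of side $s_k$ cover $\Omega_n$, and their safety does not depend on the boundary conditions. Hence $\E\,\mathcal I_n\le C(p_k+\alpha_k)\le\exp(-n^{1/8})$ for large $n$.

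\end{document}
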